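\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\bX}{\mathbf X}
\newcommand{\by}{\mathbf y}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Random flights without cutoffs]{Diffusion limits without cutoffs for a high velocity random flight process in an external field}
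\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the random flight process associated to a Lorentz gas in an external field has a diffusion limit at high velocity, with no stopping near the boundary. The result holds in every dimension $d\ge2$, at every energy and from every interior starting point. No symmetry is needed, the potential may be singular, and the density of scatterers need not be continuous. We identify the boundary condition of the limit in general, and reduce it to an explicit series test in the spherically symmetric case. This solves a problem posed by Hening, Rizzolo and Wayman.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the Lorentz gas a point particle bounces among fixed scatterers. When the scatterers are small and Poisson distributed, the motion is approximated by a Markovian random flight \cite{S78}. Hening, Rizzolo and Wayman \cite{HRW} studied this flight at high velocity in $\R^3$, for a spherically symmetric potential and a spherically symmetric $C^1$ density of scatterers. They found the asymptotic mean and variance of the free path. From these they derived diffusion approximations for the chain of reflections and for the trajectory \cite[Theorems 1.3, 1.4 and 1.7]{HRW}. Both approximations are stopped before the particle nears a singularity or a point of zero velocity, and the stopping can be dropped only at a boundary that the limit does not reach. The behavior at the boundary is left as an open problem in \cite[Remark 1.9]{HRW}. We solve that problem here, and we also remove the symmetry assumption and the smoothness of the density.

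Several earlier works are close to ours. A uniform field was treated by Ravishankar and Triolo \cite{RT99} for constant density and by Burdzy and Rizzolo \cite{BR} for variable density. For power law densities, \cite{BR} obtains an unstopped limit for the height at reflection times, but its limits on the natural time scale are stopped. Transport processes with prescribed walls are treated in \cite{BLP79} and, with a potential but with speed bounded away from $0$ and $\infty$, by Costantini \cite{C91}. For rough scattering coefficients, with no field and with an absorbing wall, $L^2$ convergence of the kinetic equation was proved by Bardos, Bernard, Golse and Sentis \cite{BBGS} and by Egger and Schlottbom \cite{ES}. In our setting the boundary is created by the field, the coefficients degenerate or blow up there, and the boundary condition has to be found.

\subsection{The Model}
Let $d\ge 2$ and let $\cO\subset\R^d$ be open. A particle of mass one and energy $E$ moves in a potential $\cU:\cO\to\R$ among scatterers of density $g:\cO\to(0,\infty)$. Singular points of $\cU$ or $g$ are left out of $\cO$. Put
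\[
D=\{\cU<E\},\qquad v=\sqrt{2(E-\cU)},\qquad \lambda=gv .
\]
The particle follows $\ddot\by=-\nabla\cU(\by)$ and reflects at rate $\lambda$. At a reflection its direction $u\in\bS^{d-1}$ is replaced by a direction with law $p(u\cdot u')\,\sigma(du')$, where $\sigma$ is the uniform probability on $\bS^{d-1}$. The lifetime $\zeta$ is the supremum of the exit times from compact subsets of $\cO$. Let $\hat\cO=\cO\cup\{\partial\}$ be the one-point compactification. If $\zeta<\infty$, the path has finite length in every compact set and so tends to $\partial$. We leave it there.

The state of a moving particle is a point $z=(x,u)$ of $M=D\times\bS^{d-1}$. We write
\[
\nu(dx)=v^{d-2}\,dx,\qquad \mu=\nu\otimes\sigma,\qquad M_V=(V\cap D)\times \bS^{d-1}.
\]
For a function $F$ on $M$ let $\Pi F=\int F\,d\sigma$, $F^\perp=F-\Pi F$ and $JF(x,u)=F(x,-u)$. We call $F$ even if $JF=F$. The generator of the process is $A-\lambda Q$, where
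\[
A=v\,u\cdot\nabla_x+\big(\nabla v-(u\cdot\nabla v)u\big)\cdot\nabla_u,\qquad
QF(u)=\int\big(F(u)-F(u')\big)p(u\cdot u')\,\sigma(du').
\]
Let $\kappa=\int (u\cdot u')\,p(u\cdot u')\,\sigma(du')<1$, so that $Qu=(1-\kappa)u$.

\subsection{Heuristics}
When the mean free path is of order $\eps$, the generator on the diffusive time scale is
\[
L_\eps=\eps^{-1}A-\eps^{-2}\lambda Q .
\]
Applying $L_\eps$ to $f+\eps\, u\cdot\nabla f/((1-\kappa)g)$ and averaging over $u$ gives the operator on $L^2(\nu)$ whose quadratic form is
\begin{equation}\label{form}
\cE(f,f)=\frac1{d(1-\kappa)}\int_D\frac{v^{d-1}}{g}\,|\nabla f|^2\,dx .
\end{equation}
For $d=3$ and $\kappa=0$ this is the generator of \cite{HRW}; see also \cite{BD96}. The calculation says nothing about the domain of the form.

In the symmetric case, think of the sphere of radius $r$ as a conductor with cross section $S(r)=(rv(r))^{d-1}$. The form \eqref{form} gives a shell the resistance $g\,dr/S$. A free flight can cross a sphere only if its angular momentum is small enough, so the narrowest sphere within each mean free path adds a resistance of order $\eps/S$. On compact sets this correction is harmless. Near the boundary its sum can be infinite for every $\eps$, and then no mass escapes in the limit, even if $\int g\,dr/S<\infty$.

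\subsection{General scaling and assumptions}
As in \cite{HRW}, let $\bX^n$ be the position of the particle with density $\sqrt n\,g$, potential $\cU/\sqrt n$ and energy $E/\sqrt n$. Put $\eps=n^{-1/2}$ and $X_t=X^\eps_t=\bX^n(n^{3/4}t)$. Together with its direction, $X_t$ forms a process $Z_t$ with generator $L_\eps$. We assume the following throughout.

\textbf{(A1)} $\cU\in C^1(\cO)$. Either $\nabla\cU$ is locally Lipschitz, or $\cO$ and $\cU$ are spherically symmetric and $0\notin\cO$.

\textit{In the second case Newton's equation may have several solutions. We agree that a trajectory whose radial velocity and radial acceleration vanish together stays at that radius.}

\textbf{(A2)} $g$ is Borel, and $g$ and $1/g$ are locally bounded on $\cO$.

\textit{Nothing is assumed about the boundary of $\cO$, about $\cU$ and $g$ near it, or about the set $\{\cU=E\}$.}

\textbf{(A3)} $p\ge0$ is Borel and $\int p(u\cdot u')\,\sigma(du')=1$.

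\textit{This allows uniform reflection, $p=1$, and the hard sphere law in every dimension.}

The models of \cite{HRW} satisfy these assumptions with $\cO=\R^3\setminus\{0\}$, after $\cU$ and $g$ are extended beyond the domain of motion. Their rule for continuing a trajectory through the origin is treated in Theorem \ref{t:cont}.

\subsection{Results}
We use two clocks $\Lambda_t=\int_0^t\rho(X_s)\,ds$. The choice $\rho=1$ gives natural time, and $\rho=\lambda$ counts reflections. Put $\zeta_\rho=\Lambda_\zeta$ and
\[
\cW_\rho=\{f\in H^1_{\rm loc}(D)\cap L^2(\rho\nu):\ \cE(f,f)<\infty\}.
\]
Run the \emph{unscaled} process ($\eps=1$) from a probability law equivalent to $\mu$. Let $\tau_j$ be its exit times from open sets $V_j\Subset D$ that increase to $D$. For $f\in\cW_\rho$ we take the continuous version of $t\mapsto f(X_t)$, which is constructed in Lemma \ref{l:domain}, and we define
\begin{equation}\label{domain}
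\cF_\rho=\big\{f\in\cW_\rho:\ f(X_{\tau_j})\to0\text{ in probability on }\{\zeta_\rho<\infty\}\big\}.
\end{equation}
Thus a Dirichlet condition is imposed where the unscaled particle can end its life, and no condition is imposed elsewhere. Lemma \ref{l:domain} shows that $\cF_\rho$ does not depend on $(V_j)$ and that $(\cE,\cF_\rho)$ is a Dirichlet form on $L^2(\rho\nu)$.

Let $P_s$ be its semigroup. For $\varphi\in L^2(\rho\nu)$, the function $P_s\varphi$ is a weak solution of a locally uniformly parabolic equation. By the Nash--Moser theorem \cite{M64,SC92} it has a version that is continuous on $(0,\infty)\times D$, and
\begin{equation}\label{moser}
|P_s\varphi(x)|\le C\|\varphi\|_{L^2(\rho\nu)}\qquad\text{locally uniformly in }(s,x).
\end{equation}
The \emph{diffusion $\cX^\rho$ started at $x\in D$} is the continuous $\hat\cO$-valued process that satisfies
\begin{equation}\label{fdd}
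\E\prod_{i=1}^k\varphi_i(\cX^\rho_{s_1+\dots+s_i})=P_{s_1}\big(\varphi_1P_{s_2}(\varphi_2\cdots P_{s_k}\varphi_k)\big)(x)
\end{equation}
for all $s_i>0$ and $\varphi_i\in C_c(\cO)$. These identities determine its law. Its existence is part of the next two theorems, in which the particle starts from $z_n=(x_n,u_n)$, with $x_n\to x\in D$ and $u_n$ arbitrary.

\begin{theorem}\label{t:main}
As $n\to\infty$, $\big(\bX^n(n^{3/4}t)\big)_{t\ge0}$ converges in distribution on $C(\R_+,\hat\cO)$ to $\cX^1$ started at $x$.
\end{theorem}

In particular, if the unscaled process does not explode, the limit is the Neumann diffusion, $\cF_1=\cW_1$. This is the case when $\{\cU\le E\}$ is compact, and when $\cO=\R^d$ and $\cU\ge-C(1+|x|^2)$.

Let $\bX^n_k$ be the position at the $k$th reflection. For a Borel set $V\subset D$, let $n^{3/4}\cT^{n,V}_k\in[0,\infty]$ be the time spent in $V$ before that reflection. If there are fewer than $k$ reflections, we use the final point of the path and the total time spent in $V$.

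\begin{theorem}\label{t:chain}
As $n\to\infty$, $(\bX^n_{\lfloor nt\rfloor})_{t\ge0}$ converges in distribution on the Skorokhod space $D(\R_+,\hat\cO)$ to $\cX^\lambda$ started at $x$. If $\nu(V)<\infty$, or if $\cX^\lambda$ almost surely never visits $\partial$, then jointly
\[
\big(\bX^n_{\lfloor nt\rfloor},\cT^{n,V}_{\lfloor nt\rfloor}\big)_{t\ge0}\Rightarrow\Big(\cX^\lambda_t,\ \int_0^t\frac{\one_V}{gv}(\cX^\lambda_s)\,ds\Big)_{t\ge0}.
\]
\end{theorem}

The choice $V=D$ gives the free path chain of \cite{HRW}. Both theorems are proved in Section \ref{s:conv}.

Now let $\cU$ and $g$ be spherically symmetric, with $D=\{h_-<|x|<h_+\}$ and $0\le h_-<h_+\le\infty$. Fix $r_0\in(h_-,h_+)$ and an end $h\in\{h_-,h_+\}$. For $r$ between $r_0$ and $h$ put
\[
S(r)=(rv(r))^{d-1},\qquad s(r)=\Big|\int_{r_0}^rg\Big|,\qquad I_k=\{r: k\le s(r)<k+1\}.
\]
With the convention $\sup\emptyset=0$, define
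\[
\cR(h)=\Big|\int_{r_0}^h\frac gS\,dr\Big|,\qquad \cR^*(h)=\sum_{k\ge0}\sup_{I_k}\frac1S,\qquad \cM(h)=\Big|\int_{r_0}^h\rho\,v^{d-2}r^{d-1}\,dr\Big| .
\]
Note that $\cR^*$ is an upper Riemann sum for $\cR$.

\begin{theorem}\label{t:radial}
In the spherically symmetric case, $\cF_\rho$ consists of those $f\in\cW_\rho$ for which $\int f(r\omega)^2\sigma(d\omega)\to0$ as $r\to h$ at each end $h$ with $\cR^*(h)<\infty$.
\end{theorem}

So the radial part of the limit is the diffusion with scale $g\,dr/S$ and speed measure proportional to $\rho v^{d-2}r^{d-1}dr$. Such a diffusion needs a boundary condition exactly when $\cR(h)$ and $\cM(h)$ are both finite (see \cite[Section 2.2.3]{CF12}). In that case \emph{$h$ is absorbing if $\cR^*(h)<\infty$ and instantaneously reflecting if $\cR^*(h)=\infty$.} The theorem is proved in Section \ref{s:bdry}.

In \cite{HRW} a trajectory that reaches the origin at time $T$ is continued by
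\begin{equation}\label{rule}
\by(T+t)=-\by(T-t).
\end{equation}
If $\liminf_{r\to0}rv(r)=0$, only trajectories with zero angular momentum reach the origin, and the rule is used with probability tending to zero. In the remaining cases allowed in \cite{HRW} the domain is bounded, and the next theorem applies.

\begin{theorem}\label{t:cont}
Let $\cO=\R^d\setminus\{0\}$, let $\cU$ and $g$ be spherically symmetric, let $D=\{0<|x|<h_+\}$ be bounded, and let $g$ and $1/g$ be bounded. Continue trajectories by \eqref{rule}, and leave the particle at the origin if its reflection times accumulate. Then Theorems \ref{t:main} and \ref{t:chain} hold with $\cF_\rho$ replaced by a domain $\bar\cF_\rho\in\{\cF_\rho,\cW_\rho\}$, defined in \eqref{barF}. Always $\bar\cF_\lambda=\cW_\lambda$. If $\cU=-|x|^{-\beta}$ with $\beta>0$ and $E<0$, then $\bar\cF_1=\cW_1$ for $\beta\le 2d/(d-1)$ and $\bar\cF_1=\cF_1$ for $\beta>2d/(d-1)$.
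\end{theorem}

This is proved in Section \ref{s:cont}. For these power laws in dimension three, the origin behaves as follows on the natural time scale.
\[
\begin{array}{l|cccc}
 &\beta\le1&1<\beta<2&2\le\beta\le3&\beta>3\\ \hline
\text{stopped at the origin}&\text{inaccessible}&\text{reflecting}&\text{absorbing}&\text{absorbing}\\
\text{continued by \eqref{rule}}&\text{inaccessible}&\text{reflecting}&\text{reflecting}&\text{absorbing}
\end{array}
\]
It is suggested in \cite[Remark 1.9]{HRW} that the potential $-|x|^{-2}$ traps the particle. This is true of the stopped process. Under \eqref{rule}, trapping occurs only for $\beta>3$.

\begin{remark}
The boundary condition cannot be read off from the limiting coefficients. In the punctured plane, the models $(v,g)=(1,|x|)$ and $(v,g)=(1/|x|,1)$ have the same $\cE$ and the same $\nu$. By Theorem \ref{t:radial} the origin is reflecting for the first and absorbing for the second.
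\end{remark}

\begin{remark}
The weak compactness argument in Proposition \ref{p:L2} is the energy method of \cite{BBGS,ES}, and the use of even test functions goes back to Vladimirov \cite{V61}. Lemma \ref{l:DG} adapts De Giorgi's iteration \cite{DG57}. The test functions of Section \ref{s:bdry} are phase space versions of the flows of Lyons \cite{L83} and the cutsets of Nash-Williams \cite{NW59}. The method gives no rate of convergence.
\end{remark}

\section{The free path of the particle}\label{s:free}

Let $\Phi_t$ be the local flow of $A$, and let $\by(z,t)$ be the position of $\Phi_tz$. Integrals with no measure shown, and the norms $\|\cdot\|_q$, refer to $\mu$.

\begin{lemma}\label{l:flow}
There is an invariant $\mu$-null set $\cN$ such that the maximal trajectory through any $z\in M\setminus\cN$ is unique, stays in $M$, and has no limiting position in $\cO$ as $t\to\infty$. The flow preserves $\mu$, and reversing $u$ reverses time.
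\end{lemma}

\begin{proof}
The field $A$ has zero $\mu$-divergence, because
\[
\dv_x(v^{d-1}u)=(d-1)v^{d-2}\,u\cdot\nabla v=-v^{d-2}\dv_u\big(\nabla v-(u\cdot\nabla v)u\big).
\]
Suppose that $\nabla\cU$ is locally Lipschitz. Then uniqueness and invariance of $\mu$ are classical. A trajectory can come to rest only on the hypersurface $\{\cU=E,\nabla\cU\ne0\}$. The trajectories that do so fill a set of Hausdorff dimension at most $d<2d-1$.

In the symmetric case the angular momentum $\ell$ is conserved and $r^2\dot r^2=r^2v^2-\ell^2$. If $\ell\ne0$ and $\ell^2$ is not a critical value of $r^2v^2$, all turning points are simple, and the motion is determined by quadrature and stays in $M$. By Sard's theorem in one variable, this excludes only a null set. Approximate $\cU$ in $C^1_{\rm loc}$ by smooth potentials. Their flows converge wherever the trajectory is unique. Fatou's lemma then gives $\int\psi\circ\Phi_t\le\int\psi$ for $0\le\psi\in C_c(M)$. Using this for $t$ and $-t$ shows that $\mu$ is preserved.

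Finally, the points whose forward trajectory stays over a given compact subset of $\cO$ form a forward invariant set of finite measure. Almost all of them are recurrent, by Poincar\'e's theorem. A recurrent point has no limiting position, since that would force the velocity to tend to $0$.
\end{proof}

Put $\Gamma_b(x)=\{u:|u\cdot x|\ge|x|/b\}$.

\begin{lemma}\label{l:dens}
For every compact $K\subset D$ and $b\ge2$ there are $t_0,C>0$ such that, for $x\in K$ and Borel $\psi\ge0$,
\[
\int_0^{t_0}\int_{\Gamma_b(x)}\psi\big(\by(x,u,t)\big)\,t^{d-1}\,\sigma(du)\,dt\le C\int\psi\,dx .
\]
\end{lemma}

\begin{proof}
We have $\by=x+v(x)tu-\int_0^t(t-s)\nabla\cU(\by(s))\,ds$. If $\nabla\cU$ is locally Lipschitz, the last term is a function of $tu$ with Lipschitz constant $O(t_0)$. So $tu\mapsto\by$ is bi-Lipschitz for small $t_0$.

In the symmetric case $|\dot r|\asymp1$ for $u\in\Gamma_b(x)$ and $t\le t_0$. On each half of $\Gamma_b(x)$ we have $\sigma(du)\asymp\ell^{d-2}d\ell\,d\omega$, where $\omega\in\bS^{d-2}$ is the azimuth about $x$. When the radius is $r$, the angle between $x$ and $\by$ is
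\[
\phi(r,\ell)=\Big|\int_{|x|}^r\frac{\ell\,ds}{s\sqrt{s^2v(s)^2-\ell^2}}\Big| .
\]
Thus $\phi\asymp\ell t$ and $\partial_\ell\phi\asymp t$. Hence $(t,u)\mapsto\by$ is injective, and $d\by\asymp\phi^{d-2}\,dr\,d\phi\,d\omega\asymp t^{d-1}dt\,\sigma(du)$.
\end{proof}

From now on $AF$ denotes the derivative of a function $F$ that is locally $W^{1,1}$ along almost every trajectory. The chain and product rules hold, and $AJ=-JA$. By Fubini's theorem $A$ is closed in $L^1_{\rm loc}(M)$. By mollification, $Af=v\,u\cdot\nabla f$ for $f\in H^1_{\rm loc}(D)$. Invariance of $\mu$ gives
\begin{equation}\label{ibp}
\int AF=0\quad\text{if $F,AF\in L^1(\mu)$ and $F$ is supported over a compact subset of $\cO$.}
\end{equation}
For a smooth vector field $\xi$, applying \eqref{ibp} to $fv^{1-d}u\cdot\xi$ with $f\in C_c^\infty(D)$ shows that
\begin{equation}\label{div}
\Pi A(v^{1-d}u\cdot\xi)=d^{-1}v^{2-d}\dv\xi .
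\end{equation}

The operator $I-Q$ is compact and self-adjoint on $L^2(\sigma)$. By the Funk--Hecke formula, its eigenvalue on nonconstant harmonics of a given degree is an average of a polynomial that is almost everywhere less than $1$. Hence there is $\gamma>0$ with
\begin{equation}\label{gap}
\gamma\,\Pi(F^\perp)^2\le\Pi(FQF)=\tfrac12\iint p\,\big(F(u)-F(u')\big)^2d\sigma\,d\sigma\le2\,\Pi(F^\perp)^2 .
\end{equation}

For comparison with \cite{HRW}, we record the moments of one free path without any symmetry. They are not used later.

\begin{proposition}\label{p:moments}
Suppose that $\{\cU\le E\}$ is compact, $E$ is a regular value of $\cU$, and $g\in C^1(D)$. Start from $x$ in a uniform direction, and put $\Delta=\bX^n_1-x$ and $T=\cT^{n,D}_1$. Then, locally uniformly in $x\in D$,
\[
n\E\Delta\to\frac{\nabla\log(v^{d-1}/g)}{dg^2},\qquad n\E\,\Delta_i\Delta_j\to\frac{2\delta_{ij}}{dg^2},\qquad n\E T\to\frac1{gv},\qquad n\E T^2\to0 .
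\]
\end{proposition}

\begin{proof}
Parametrize the unscaled trajectory by $s=\int\lambda\,dt$. Then $\Delta=\by(\eps\xi)-x$ and $T=\eps\,t(\eps\xi)$, with $\xi$ a standard exponential variable. The curve $\by(s)$ is Lipschitz. Near $s=0$ it satisfies
\[
\by'=u/g,\qquad \by''=g^{-2}\big(\nabla\log v-(u\cdot\nabla\log\lambda)u\big),\qquad t'=1/\lambda .
\]
The energy surface is compact and contains no equilibrium, so trajectories of duration one have length bounded below. Hence $t(s)\le Cs$ for all $s\ge 0$, locally uniformly in $x$. Taylor's formula and dominated convergence give the four limits.
\end{proof}

A version of this is stated without proof in \cite[Section 6]{HRW}, with $d-1$ in place of the factor $2$. The proposition fails at critical energies. For $\cU=-(1-|x|^2)^3$, $E=0$, $g=1$ and $x=0$, we have $T=\infty$ with probability $e^{-\sqrt n}$. Moreover the drift has no meaning for measurable $g$. We therefore work with resolvents rather than moments.

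\section{Convergence of the resolvents}\label{s:res}

Fix $\rho\in\{1,\lambda\}$. For open $V\Subset D$, the flow killed on leaving $V$ defines a strongly continuous contraction semigroup on $L^2(M_V)$. Its generator $A_V$ is dissipative and has adjoint $JA_VJ$. Every $F$ in its domain has the form $\int_0^{\rm exit}e^{-t}G(\Phi_tz)\,dt$ with $G\in L^2$. So $A_VF=AF$, and $F$ tends to $0$ where a trajectory leaves $V$.

The terms $\alpha\rho$ and $\eps^{-2}\lambda Q$ are bounded perturbations, and the perturbation series is the expansion in the number of reflections. Therefore, for $\alpha>0$ and $q\in L^2(M_V)$, the function
\[
F(z)=K^Vq(z):=\E_z\int_0^{\tau_V}e^{-\alpha\Lambda_t}q(Z_t)\,dt
\]
is the unique solution of $\alpha\rho F-L_\eps F=q$ in the domain of $A_V$. Here $\tau_V$ is the exit time from $V$. Dissipativity gives
\begin{equation}\label{energy}
\alpha\int\rho F^2+\eps^{-2}\int\lambda\,FQF\le\int qF .
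\end{equation}

The same series shows that, from almost every starting point, $Z_t\notin\cN$ at all rational times $t<\sup_j\tau_j$. So no flight lies in $\cN$. Hence, from almost every starting point,
\begin{equation}\label{ae}
\tau_j\uparrow\zeta,\qquad\text{and}\qquad X_t\to\partial\text{ as }t\uparrow\zeta\text{ on }\{\zeta_\rho<\infty\},\qquad\text{almost surely.}
\end{equation}
For the second statement, note that $v\le C\rho$ on compact subsets of $\cO$, so that the path always converges in $\hat\cO$ when $\zeta_\rho<\infty$. A limit in $\cO$ would require a last flight of infinite duration, and that flight would lie in $\cN$.

Let $\cH$ be the Hilbert space of functions on $M$ with
\[
\|F\|_\cH^2=\int\Big(\rho F^2+\frac{(AF)^2}{\rho+\lambda}+\lambda(F^\perp)^2\Big)<\infty .
\]
Let $\cH_0$ be the closure of the set of its elements that are supported over compact subsets of $D$. The space $\cW_\rho$ embeds continuously in $\cH$. By weak compactness, if a bounded sequence in $\cH_0$ converges locally in measure, or weakly in $L^2_{\rm loc}$, then its limit is in $\cH_0$. In particular normal contractions preserve $\cH_0$.

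\begin{lemma}\label{l:sym}
Let $F$ be in the domain of $A_V$, and let $\tilde F=|F|\wedge|JF|$, extended by zero. Then $\tilde F\in\cH_0$, and $\|\tilde F\|_\cH$ is at most twice the $\cH$-norm of $F$ computed on $M_V$.
\end{lemma}

\begin{proof}
A trajectory is in $V$ during countably many open time intervals. The function $F$ vanishes at their finite right endpoints and $JF$ at their finite left endpoints, so $\tilde F$ vanishes at both. Inside them $|A\tilde F|\le|AF|+J|AF|$, which, extended by zero, is locally integrable along almost every trajectory. Hence the extension is absolutely continuous. Finally,
\[
|\tilde F(u)-\tilde F(u')|^2\le|F(u)-F(u')|^2+|F(-u)-F(-u')|^2,
\]
so $\Pi(\tilde F^\perp)^2\le2\Pi(F^\perp)^2$.
\end{proof}

The next lemma says that $f$ satisfies the boundary condition exactly when it can be cut off in phase space.

\begin{lemma}\label{l:domain}
$\cF_\rho=\cW_\rho\cap\cH_0$. Consequently $(\cE,\cF_\rho)$ is a Dirichlet form on $L^2(\rho\nu)$ that does not depend on $(V_j)$.
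\end{lemma}

\begin{proof}
Take $\eps=\alpha=1$. For even $G\in\cH$ put $q=\rho G-AG+\lambda QG$ and $F=B_jG:=K^{V_j}q$. Since $AG$ is odd, $\Pi AG=0$. Therefore
\[
\int qF=\int\rho GF-\int F^\perp AG+\int\lambda F^\perp QG\le C\|G\|_\cH\Big(\int\rho F^2+\lambda(F^\perp)^2\Big)^{1/2}.
\]
We combine this with \eqref{energy}, \eqref{gap}, the equation $AF=\rho F+\lambda QF-q$ and Lemma \ref{l:sym}. This gives
\begin{equation}\label{Bj}
\|B_jG\|_{L^2(\rho\mu)}+\|\widetilde{B_jG}\|_\cH\le C\|G\|_\cH ,
\end{equation}
with $C$ independent of $j$. If $G$ has compact support, then $B_jG=G$ for large $j$, by uniqueness. An even element of $\cH_0$ is a limit of even, compactly supported ones. So $B_jG\to G$ in $L^2(\rho\mu)$ for every even $G\in\cH_0$.

Now let $f\in\cW_\rho$. It belongs to $\cF_\rho$ if and only if all the functions $f^\pm\wedge N$ do, and the same is true of $\cH_0$. So we may assume $0\le f\le N$. Choose smooth $f_i$ converging rapidly to $f$ in $H^1_{\rm loc}$. Since $K^{V_j}$ is bounded on $L^2$, the paths $f_i(X_\cdot)$ converge almost surely in $W^{1,1}_{\rm loc}[0,\zeta)$. This gives the continuous version of $f(X_t)$, with derivative $Af(Z_t)$. Integrating the derivative of $e^{-\Lambda_t}f(X_t)$ yields
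\[
(f-B_jf)(z)=\E_z\big[e^{-\Lambda_{\tau_j}}f(X_{\tau_j});\,\tau_j<\infty\big]\qquad\text{for a.e. }z .
\]
By \eqref{ae}, $\Lambda_{\tau_j}\to\zeta_\rho$. Hence $f\in\cF_\rho$ if and only if $B_jf\to f$ locally in measure. We have shown that this convergence holds when $f\in\cH_0$. Conversely, if it holds, then $\widetilde{B_jf}\to f$ locally in measure, and \eqref{Bj} gives $f\in\cH_0$.

The space $\cW_\rho\cap\cH_0$ is closed in $\cW_\rho$, contains $C_c^\infty(D)$, and is stable under normal contractions. So it is the domain of a Dirichlet form.
\end{proof}

Let $R_\alpha$ be the resolvent of $(\cE,\cF_\rho)$, and put
\[
R^\eps_\alpha\varphi(z)=\E_z\int_0^\zeta e^{-\alpha\Lambda_t}(\rho\varphi)(Z_t)\,dt .
\]
For $\varphi\ge0$ this is almost everywhere the increasing limit of $K^{V_j}(\rho\varphi)$. By \eqref{energy}, $\alpha R^\eps_\alpha$ is a contraction of $L^2(\rho\mu)$.

\begin{proposition}\label{p:L2}
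For $\varphi\in L^2(\rho\nu)$ and $\alpha>0$, we have $R_\alpha^\eps\varphi\to R_\alpha\varphi$ in $L^2(\rho\mu)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
We may assume $\varphi\ge0$ and $\eps\le1$. Put $F_\eps=R^\eps_\alpha\varphi$. By Fatou's lemma and the closedness of $A$, the function $F_\eps$ satisfies \eqref{energy} with $q=\rho\varphi$, as well as
\begin{equation}\label{eqn}
AF_\eps=\eps\rho(\alpha F_\eps-\varphi)+\eps^{-1}\lambda QF_\eps .
\end{equation}
The same two relations bound the $\cH$-norm of $K^{V_j}(\rho\varphi)$ on $M_{V_j}$, uniformly in $j$ and $\eps$. By Lemma \ref{l:sym}, the functions $F_\eps\wedge JF_\eps$ are bounded in $\cH_0$.

Along a subsequence, $F_\eps\rightharpoonup f$ in $L^2(\rho\mu)$ and $w_\eps:=\eps^{-1}F_\eps^\perp\rightharpoonup w$ in $L^2(\lambda\mu)$. Since $F_\eps^\perp\to0$ in $L^2_{\rm loc}$, the limit $f$ does not depend on $u$, and it is also the weak limit of $F_\eps\wedge JF_\eps$. Hence $f\in\cH_0$. Passing to the limit in \eqref{eqn} gives $Af=\lambda Qw$. By \eqref{ibp} and \eqref{div}, $f\in H^1_{\rm loc}(D)$. Therefore $w=u\cdot\nabla f/((1-\kappa)g)$ and $\cE(f,f)=\int\lambda\,wQw<\infty$. So $f\in\cF_\rho$.

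Let $G\in\cH$ be even and compactly supported. By \eqref{eqn}, \eqref{ibp} and $\Pi AG=0$,
\begin{equation}\label{weak}
\alpha\int\rho F_\eps G+\int w_\eps\,AG+\eps^{-1}\int\lambda\,G^\perp Qw_\eps=\int\rho\varphi G .
\end{equation}
For fixed $\eps$ each term is continuous in $G\in\cH$. So \eqref{weak} holds for $G=\psi\in\cF_\rho$, and then the third term vanishes. Since $\int(A\psi)^2/\lambda<\infty$, we may let $\eps\to0$, and we obtain
\[
\alpha\int\rho f\psi+\cE(f,\psi)=\int\rho\varphi\psi .
\]
Thus $f=R_\alpha\varphi$, whatever the subsequence. Finally, \eqref{energy} gives
\[
\limsup\Big(\alpha\int\rho F_\eps^2+\int\lambda\,w_\eps Qw_\eps\Big)\le\int\rho\varphi f=\alpha\int\rho f^2+\int\lambda\,wQw .
\]
Both terms on the left are weakly lower semicontinuous. So $\int\rho F_\eps^2\to\int\rho f^2$, and the convergence is strong.
\end{proof}

We next pass from almost every starting point to every starting point. Let $V\Subset\cO$ be open. A bounded Borel function $F$ is \emph{regular over $V$} if, along every piece of trajectory in $M_V$, it is absolutely continuous with derivative given by a bounded Borel function $AF$. When $V\Subset D$, Dynkin's formula then holds up to $\tau_V$ from every point of $M_V$. Let $a\ge0$, $q$ and $\psi$ be bounded Borel functions. Conditioning on the first reflection shows that
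\begin{equation}\label{FK}
F(z)=\E_z\Big[\int_0^{\tau_V}e^{-\int_0^ta(X_s)ds}q(Z_t)\,dt+e^{-\int_0^{\tau_V}a(X_s)ds}\psi(Z_{\tau_V})\one_{\{\tau_V<\infty\}}\Big]
\end{equation}
is regular over $V$ with $L_\eps F=aF-q$, provided the expectation converges absolutely and is bounded.

\begin{lemma}\label{l:cacc}
If $G$ is regular over $V$ and $\eta\in C_c^1(V)$, then
\[
\frac\gamma{2\eps^2}\int\lambda\eta^2(G^\perp)^2+\int\eta^2\,GL_\eps G\le\frac2\gamma\int\frac vg|\nabla\eta|^2G^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{ibp} and $\Pi A\eta=0$,
\[
\eps^{-1}\int\eta^2GAG=-\eps^{-1}\int G^2\eta A\eta=-\eps^{-1}\int G^\perp(G+\Pi G)\,\eta A\eta .
\]
Apply Young's inequality, using $|A\eta|\le v|\nabla\eta|$, and then \eqref{gap}.
\end{proof}

\begin{lemma}\label{l:DG}
Let $B=B(x_0,r)\Subset D$ and $\theta\in(0,1)$. There is $\delta>0$ with the following property. Suppose that $\eps\le\delta$, that $F$ is regular over $B$ with $|F|\le1$ and $|L_\eps F|\le1$, and that $\mu(M_B\cap\{F>\theta\})\le\delta$. Then $F\le4\theta$ at every point over $B(x_0,r/4)$.
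\end{lemma}

\begin{proof}
Constants may depend on $B$ and $\theta$, but not on $\eps$ or $F$.

\emph{Step 1.} Let $H\in\cH$ be supported over $B$. Put $a=\mu\{H\ne0\}$ and $N(H)=\|AH\|_2+\eps^{-1}\|H^\perp\|_2$. We claim that, for small $a$ and $\eps$,
\begin{equation}\label{faber}
\|H\|_2\le C(\eps+a^{1/d})N(H).
\end{equation}
Let $\Pi'$ denote the average over $u\in\Gamma_2(x)$. It is bounded on $L^1$ and $L^2$, and $\Pi'\Pi=\Pi$. For small $s\ge\eps$ put
\[
H_s=\frac1s\int_s^{2s}\Pi'\big((\Pi H)\circ\Phi_t\big)\,dt .
\]
Since $\|\Pi H-(\Pi H)\circ\Phi_t\|_2\le2\|H^\perp\|_2+t\|AH\|_2$, we have $\|H-H_s\|_2\le CsN(H)$. Also $\|H_s\|_1\le C\|H\|_1$, and $\|H_s\|_\infty\le Cs^{-d}\|H\|_1$ by Lemma \ref{l:dens}. Hence
\[
\|H_s\|_2\le Cs^{-d/2}\|H\|_1\le C(a/s^d)^{1/2}\|H\|_2 .
\]
Taking $s=\eps+C'a^{1/d}$ with $C'$ large proves \eqref{faber}.

\emph{Step 2.} Put $c_j=\theta(2-2^{-j})$, $B^j=B(x_0,(1+2^{-j})r/2)$ and $a_j=\mu(M_{B^j}\cap\{F>c_j\})$. By convexity, $G=(F-c_j)^+$ satisfies $GL_\eps G\ge-G$. So Lemma \ref{l:cacc} gives
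\[
\eps^{-2}\int_{M_{B^{j+1}}}(G^\perp)^2\le C4^ja_j .
\]
Let $H=\eta\,(F-c_{j+1})^+$, where the cutoff $\eta$ is supported in $B^{j+1}$, equals $1$ on $B^{j+2}$, and has gradient $O(2^j)$. Then $\Pi(H^\perp)^2\le\eta^2\,\Pi(G^\perp)^2$ and
\[
AH=(F-c_{j+1})^+A\eta+\eta\one_{\{F>c_{j+1}\}}\big(\eps^{-1}\lambda QF+\eps L_\eps F\big).
\]
If $F(u)>c_{j+1}$, then $|F(u)-F(u')|\le C2^j|G(u)-G(u')|$ for every $u'$. Indeed, either the two differences coincide, or the first is at most $2$ and the second is at least $c_{j+1}-c_j$. With \eqref{gap} we get $N(H)^2\le C16^ja_j$. Now \eqref{faber} and Chebyshev's inequality give
\[
a_{j+2}\le C64^j(\eps+a_j^{1/d})^2a_j .
\]
Suppose that $a_j>\eps^{d+1}$ for all $j$. Then $a_{j+2}\le C64^ja_j^{1+2/(d+1)}$. For small $\delta$, induction gives $a_{2i}\le\delta\,64^{-(d+1)i}\to0$, a contradiction. Therefore
\begin{equation}\label{small}
\mu\big(M_{B(x_0,r/2)}\cap\{F>2\theta\}\big)\le\eps^{d+1}.
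\end{equation}

\emph{Step 3.} Start from any $z$ over $B(x_0,r/4)$. Let $\tau$ be the minimum of the second reflection time and the exit time from $B(x_0,r/2)$. Then $\E_z\tau\le C\eps^2$. Consider the event that
\begin{itemize}
\item the first two flights have durations in $[\eps^2/b,\,b\eps^2]$,
\item $p(u\cdot u')\le b$ at both reflections, and
\item the direction after the first reflection lies in $\Gamma_b$.
\end{itemize}
Choose $b$ large and then $\delta$ small. The event then has probability at least $1-\theta$, and on it $\tau$ is the second reflection time. Condition on the first reflection and apply Lemma \ref{l:dens} to the second flight, whose flow time lies in $[\eps/b,b\eps]$ and has density at most $C/\eps$. We find that on this event $Z_\tau$ has $\mu$-density at most $C\eps^{-d}$. By Dynkin's formula and \eqref{small},
\[
F(z)\le\E_zF(Z_\tau)+\E_z\tau\le2\theta+\theta+C\eps+C\eps^2\le4\theta .\qedhere
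\]
\end{proof}

Recall that $z_n=(x_n,u_n)$ with $x_n\to x\in D$, and that $\eps=n^{-1/2}$.

\begin{lemma}\label{l:point}
Let $F_n$ be regular over a ball around $x$, with $F_n$ and $L_\eps F_n$ uniformly bounded. Suppose that $F_n\to f$ in measure there, where $f$ is a continuous function of position. Then $F_n(z_n)\to f(x)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:DG} to $\pm(F_n-f(x))/C$, on a ball where $|f-f(x)|\le C\theta/2$. Then let $\theta\to0$.
\end{proof}

\section{Convergence of the trajectory and of the free path process}\label{s:conv}

Let $Y=Y^\eps$ be the position read on the clock $\Lambda$, so that $Y_{\Lambda_t}=X_t$. After time $\zeta_\rho$ we keep $Y$ at its limit. Then $Y$ is a continuous process in $\hat\cO$.

The relation $A_V^*=JA_VJ$ shows that the adjoint of $R^\eps_\alpha$ in $L^2(\rho\mu)$ is $JR^\eps_\alpha J$. By Laplace inversion, the same holds for the transition function of the time changed process. This has two consequences. The measure $\rho\mu$ is subinvariant for that process killed at $\zeta_\rho$. Also, under $\P_{\rho\mu}$, the law of $(Y_0,Y_s)$ on $\{s<\zeta_\rho\}$ is symmetric.

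\begin{lemma}\label{l:kolm}
For $\varphi\in C_c^1(\cO)$ there is $C$ such that $\E_{\rho\mu}|\varphi(Y_{t+s})-\varphi(Y_t)|^4\le Cs^2$ for all $s,t\ge0$ and $\eps>0$.
\end{lemma}

\begin{proof}
By subinvariance we may take $t=0$. We may also assume $|\nabla\varphi|\le1$. Let $K$ be the support of $\varphi$, and choose $r_1$ so that the $2r_1$-neighborhood of $K$ is relatively compact in $\cO$. For $x'\in K$ and $r\le r_1$, let $\varsigma$ be the exit time of $Y$ from $B(x',2r)$, and put $G(z)=\E_ze^{-\varsigma/s}$. By \eqref{FK}, $L_\eps G=\rho G/s$. Since $v/g\le C\rho$ on this neighborhood, Lemma \ref{l:cacc} gives
\[
\int\rho\eta^2G^2\le Cs\int\rho|\nabla\eta|^2G^2 .
\]
Apply this six times, with nested cutoffs between $B(x',r)$ and $B(x',2r)$. The Cauchy--Schwarz inequality then gives
\[
\int_{M_{B(x',r)}}\rho\,G\le C(s/r^2)^3r^d .
\]
Cover $K$ by $Cr^{-d}$ such balls and use $\P_z(\varsigma\le s)\le eG(z)$. We obtain
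\[
\P_{\rho\mu}\big(Y_0\in K,\ |\varphi(Y_s)-\varphi(Y_0)|>3r\big)\le C\min\{1,(s/r^2)^3\}.
\]
As $\varphi$ is bounded, this holds for all $r>0$ after enlarging $C$. If $Y_0\notin K$ and $\varphi(Y_s)\ne\varphi(Y_0)$, then $Y_s\in K$, so $s<\zeta_\rho$ by \eqref{ae}. By symmetry this case obeys the same bound. Integrating against $r^3dr$ proves the lemma.
\end{proof}

\begin{proposition}\label{p:Y}
Started from $z_n$, the process $Y^\eps$ converges in distribution on $C(\R_+,\hat\cO)$, and the limit satisfies \eqref{fdd}.
\end{proposition}

\begin{proof}
\emph{Tightness.} Since $\hat\cO$ is compact, it suffices to show that $\varphi(Y^\eps)$ is tight for each $\varphi\in C_c^1(\cO)$ with $|\nabla\varphi|\le1$ \cite[Theorem 3.9.1]{EK86}. Fix $T$ and a sequence $\delta_n\to0$. Let $\omega_n$ denote the modulus of continuity on $[0,T]$ at scale $\delta_n$. Let $B=B(x,r)\Subset D$, let $\varsigma$ be the exit time of $Y$ from $B$, and put
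\[
F_n(z)=\E_z\big[e^{-\varsigma};\ \omega_n(\varphi(Y_{\varsigma+\cdot}))>r\big].
\]
By \eqref{FK}, $L_\eps F_n=\rho F_n$ over $B$. Lemma \ref{l:kolm} and Kolmogorov's criterion on $[0,T+T']$ give
\[
\limsup_n\int_{M_B}F_n\le e^{-T'}\mu(M_B)\qquad\text{for every }T' .
\]
So $F_n(z_n)\to0$ by Lemma \ref{l:point}. Before time $\varsigma$ the oscillation of $\varphi(Y)$ is at most $2r$. Hence
\[
\P_{z_n}\big(\omega_n(\varphi(Y))>3r\big)\le e^TF_n(z_n)\to0 .
\]
Since $r$ and $(\delta_n)$ are arbitrary, tightness follows.

\emph{Identification.} For $\varphi_i\in C_c(\cO)$ and $\alpha_i>0$, now put
\[
F_n(z)=\int_{\R_+^k}e^{-\sum\alpha_is_i}\,\E_z\prod_{i=1}^k\varphi_i(Y_{s_1+\dots+s_i})\,ds .
\]
Let $F_n'$ be the same function formed from the indices $2,\dots,k$, with $F_n'=1$ if $k=1$. By \eqref{FK}, $F_n$ is regular near $x$, and $L_\eps F_n=\rho(\alpha_1F_n-\varphi_1F_n')$ is uniformly bounded there. By \eqref{ae}, $F_n=R^\eps_{\alpha_1}(\varphi_1F_n')$ almost everywhere. Proposition \ref{p:L2} and induction give
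\[
F_n\to f:=R_{\alpha_1}\big(\varphi_1R_{\alpha_2}(\varphi_2\cdots R_{\alpha_k}\varphi_k)\big)\qquad\text{in }L^2(\rho\mu).
\]
The function $f$ is the Laplace transform of the right side of \eqref{fdd}, and it is continuous on $D$ by dominated convergence. So $F_n(z_n)\to f(x)$ by Lemma \ref{l:point}.

Thus, for any subsequential limit, the two sides of \eqref{fdd} have the same Laplace transform. Both are continuous on $(0,\infty)^k$: the left side by path continuity, and the right side by \eqref{moser} and strong continuity of $P_s$. Hence they are equal, and the limit is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
This is Proposition \ref{p:Y} with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain}]
Take $\rho=\lambda$, and let $\psi=\one_V/\lambda$, extended by zero. On this clock the reflections occur at those points $\pi_1<\pi_2<\cdots$ of a Poisson process of rate $n$ that precede $\zeta_\lambda$. So
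\[
\bX^n_k=Y_{\pi_k},\qquad \cT^{n,V}_k=\int_0^{\pi_k}\psi(Y_s)\,ds .
\]
Since $\pi_{\lfloor nt\rfloor}\to t$ locally uniformly in probability, Proposition \ref{p:Y} gives the first claim. It remains to prove joint convergence of $Y$ and $\int_0^\cdot\psi(Y_s)\,ds$.

Suppose that $\nu(V)<\infty$, that is, $\psi\in L^1(\rho\nu)$. Choose $\psi_i\in C_c(D)$ converging to $\psi$ in $L^1(\rho\nu)$ and almost everywhere, and uniformly bounded on a ball $B\Subset D$ around $x$. Joint convergence holds for each $\psi_i$, by the continuous mapping theorem. For $\chi=|\psi_i-\psi|$ or $\chi=|\psi_i-\psi_l|$, put
\[
F(z)=\E_z\int_0^\infty e^{-s}\Big(1-e^{-\int_0^s\chi(Y_t)dt}\Big)ds .
\]
Then $0\le F\le1$, and $L_\eps F=\rho(1+\chi)F-\rho\chi$ is uniformly bounded over $B$. Subinvariance gives $\int\rho F\le\int\rho\chi$. By Lemma \ref{l:DG}, $\limsup_nF(z_n)\to0$ as $i,l\to\infty$.

The first choice of $\chi$ shows that $\int_0^T|\psi_i-\psi|(Y_s)\,ds$ is small in probability for large $i$, uniformly in large $n$. With the second choice, let $n\to\infty$ and then $l\to\infty$. The law of $\cX^\lambda_s$ on $\cO$ is absolutely continuous by \eqref{moser}. So Fatou's lemma shows that $\int_0^T|\psi_i-\psi|(\cX^\lambda_s)\,ds\to0$ in probability. Joint convergence for $\psi$ follows.

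Suppose instead that $\cX^\lambda$ never visits $\partial$. Then for large $n$, with high probability, $Y$ stays in a fixed compact set $K\subset\cO$ up to any given time. The previous case applies to $V\cap K$.
\end{proof}

\begin{remark}
If $\R^d\setminus\cO$ is finite, both theorems hold in the sphere $\R^d\cup\{\infty\}$, so the singular points need not be identified with one another. Indeed, a connected subset of the sphere is small if its image in $\hat\cO$ is small, which transfers tightness. Moreover a continuous path in the sphere that starts in $\cO$ is determined by its image in $\hat\cO$.
\end{remark}

\section{Classifying the boundaries of $D$}\label{s:bdry}

\begin{proof}[Proof of Theorem \ref{t:radial}]
Fix an end $h$, and work between the radii $r_0$ and $h$. Let $\mathbf e$ be the radial unit vector pointing towards $h$. Put
\[
y=\ell^{d-1}=S\cdot\big(1-(u\cdot\mathbf e)^2\big)^{(d-1)/2}.
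\]
Then $Ay=0$ and $As=\lambda\,u\cdot\mathbf e$. In polar coordinates $x=r\omega$, the measure $\lambda\nu$ is a constant multiple of $S\,ds\,\sigma(d\omega)$. Integrating over spherical caps gives a constant $c_d>0$ with
\begin{equation}\label{caps}
\sigma\{y\le a\}\le\frac{Ca}S\quad(a>0),\qquad \int|u\cdot\mathbf e|\,\one_{\{y<a\}}\,d\sigma=\frac{c_d\,a}S\quad(0<a\le S).
\end{equation}
If $\cR(h)<\infty$, put $t(r)=|\int_r^hg/S|$. For $f\in\cW_\rho$ we have
\begin{equation}\label{trace}
\int\|\partial_tf\|^2_{L^2(\sigma)}\,dt\le C\,\cE(f,f).
\end{equation}
So $f(r\,\cdot)$ has a limit in $L^2(\sigma)$ as $r\to h$, which we call the trace. Truncation shows that it is enough to treat bounded $f\ge0$.

\emph{Step 1: if $\cR^*(h)<\infty$ and $f\in\cF_\rho$, the trace vanishes.} If $\cM(h)=\infty$, this follows from $f\in L^2(\rho\nu)$. So assume $\cM(h)<\infty$. Let $m_k$ be the infimum of $S$ over $I_{k-1}\cup I_k$, where $I_{-1}=\emptyset$, and omit those $k$ for which this set is empty. Then $\sum1/m_k\le2\cR^*(h)$. With $\eta_k(s)=(1-|s-k|)^+$, define
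\[
\Psi=\operatorname{sgn}(u\cdot\mathbf e)\sum_{k\ge0}\frac{\eta_k(s)}{m_k}\one_{\{y<m_k\}} .
\]
A trajectory with $y<m_k$ has no turning point on the support of $\eta_k$. Hence $\Psi$ is absolutely continuous along trajectories, and
\[
A\Psi=\lambda\,|u\cdot\mathbf e|\sum_k\frac{\eta_k'(s)}{m_k}\one_{\{y<m_k\}} .
\]
At most two terms are nonzero at each radius, and $\sum\eta_k=1$. So \eqref{caps} gives
\[
\Pi A\Psi=0,\qquad \Pi(\Psi u)=\frac{c_d\,\mathbf e}S,\qquad \int\Big(\lambda\Psi^2+\frac{(A\Psi)^2}\lambda\Big)\le C\sum_k\frac1{m_k}<\infty .
\]
Also $\int\rho\Psi^2<\infty$, because $\Psi$ is bounded and $\cM(h)<\infty$.

Let $\chi$ be a smooth radial function that vanishes near $r_0$ and equals $1$ near $h$. The functional
\[
G\mapsto\int\big(\Psi\,A(\chi G)+\chi\,G^\perp A\Psi\big)
\]
is continuous on $\cH$. For compactly supported $G$ it equals $\int A(\Psi\chi G)=0$. So it vanishes at $f$. Its value there is $c_d\int r^{1-d}\,\mathbf e\cdot\nabla(\chi f)\,dx$, which is a positive multiple of the mean of the trace. Since $f\ge0$, the trace is zero.

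For the converse, let $f\in\cW_\rho$ be bounded and satisfy the condition in the theorem. At each end we construct functions $0\le\chi_i\le1$ on $M$ that vanish near $h$, equal $1$ on the other side of $r_0$, converge pointwise to $1$, and satisfy
\begin{equation}\label{cut}
\sup_i\int f^2\Big(\frac{(A\chi_i)^2}\lambda+\lambda(\chi_i^\perp)^2\Big)<\infty .
\end{equation}
Multiplying $f$ by the cutoffs for both ends then gives a bounded sequence in $\cH_0$ that converges to $f$. Hence $f\in\cF_\rho$.

\emph{Step 2: cutoffs when $\cR^*(h)<\infty$.} The trace is zero, so \eqref{trace} gives $\|f(r\,\cdot)\|^2_{L^2(\sigma)}\le Ct(r)$. Take $\chi_i=1\wedge(it-1)^+$. The integral in \eqref{cut} is at most $Ci^2\int_{1/i}^{2/i}t\,dt\le C$.

\emph{Step 3: cutoffs when $\cR^*(h)=\infty$.} For a radius $b$ and $0<\delta\le s(b)$, define
\[
\chi_{b,\delta}=\begin{cases}\one_{\{s<s(b)\}}&\text{if }y>S(b),\\[2pt] 1\wedge\big((s(b)-s)^+/\delta\big)&\text{if }y\le S(b).\end{cases}
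\]
A trajectory with $y>S(b)$ never reaches the radius $b$. So $\chi_{b,\delta}$ is absolutely continuous along trajectories. It differs from the function of position $\one_{\{s<s(b)\}}$ only on the set
\[
\{y\le S(b),\ s(b)-\delta<s<s(b)\}.
\]
By \eqref{caps}, this set has $\lambda\mu$-measure at most $C\delta S(b)$. Therefore
\begin{equation}\label{neck}
\int\Big(\frac{(A\chi_{b,\delta})^2}\lambda+\lambda(\chi_{b,\delta}^\perp)^2\Big)\le CS(b)\,(\delta^{-1}+\delta).
\end{equation}

If $s$ is bounded, then $\cR^*(h)=\infty$ means that $S(b_i)\to0$ for some radii $b_i\to h$. In this case take $\chi_i=\chi_{b_i,S(b_i)}$.

If $s$ is unbounded, choose $b_k\in I_k$ with $\sum1/S(b_k)=\infty$. For $i\ge1$ choose $i'$ with $N_i:=\sum_{k=i}^{i'}1/S(b_k)\ge1$, and take
\[
\chi_i=\frac1{N_i}\sum_{k=i}^{i'}\frac{\chi_{b_k,1}}{S(b_k)} .
\]
Each radius lies in at most two of the shells $\{s(b_k)-1<s<s(b_k)\}$. So \eqref{neck} bounds the integral in \eqref{cut} by $C/N_i\le C$.
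\end{proof}

Our scale $g\,dr/S$ differs by a factor $r$ from the one used in \cite[Section 5]{HRW}, where the term $1/r$ in the radial generator should be $2/r$.

\subsection{The boundary of zero velocity}
In the symmetric case, let $h$ be a radius in $\cO$ with $\cU(h)=E$ and $\cU'(h)\ne0$. Then $S\asymp|r-h|^{(d-1)/2}$, so $\cR^*(h)=\infty$ and $\cM(h)<\infty$. Moreover $\cR(h)<\infty$ only if $d=2$. So this boundary is reflecting for $d=2$ and inaccessible for $d\ge3$. The second statement needs neither symmetry nor a regular energy.

\begin{proposition}
If $d\ge3$ and $\nabla\cU$ is locally Lipschitz, then $\cX^\rho$ almost surely never visits $\{\cU=E\}$.
\end{proposition}

\begin{proof}
Let $K\subset\{\cU=E\}$ be compact, and let $\eta\in C_c^\infty(\cO)$ equal $1$ near $K$. Put $w=E-\cU$. Let $\psi_i(w)$ equal $1$ for $w\le e^{-2i}$, equal $0$ for $w\ge e^{-i}$, and be linear in $\log w$ in between. Then $\Theta_i(w)=\int_0^{w^+}s\,\psi_i'(s)^2ds\le1/i$. Since $v^{d-1}/g\le Cw$ on the part of $D$ where $\eta\ne0$,
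\[
\int_D\frac{v^{d-1}}g\eta^2|\nabla\psi_i(w)|^2dx\le C\int\eta^2\,\nabla\Theta_i(w)\cdot\nabla w\,dx=-C\int\Theta_i(w)\dv(\eta^2\nabla w)\,dx\le\frac Ci .
\]
So $f_i=\eta\,\psi_i(w)$ tends to $0$ in $\cW_\rho$. By \eqref{ae} it belongs to $\cF_\rho$. It equals $1$ on $N_i\cap D$ for an open neighborhood $N_i$ of $K$.

Let $e_i$ minimize $\cE(f,f)+\int\rho f^2$ among the $f\in\cF_\rho$ with $f\ge1$ on $N_i\cap D$. Then $e_i\ge0$ and $e^{-s}P_se_i\le e_i$ \cite[Proposition III.1.5]{MR92}. So $e^{-t}e_i(\cX^\rho_t)$ is a supermartingale along the positive rationals. By \eqref{moser}, the probability that $\cX^\rho_t\in N_i\cap D$ for some rational $t\in[s,T]$ is at most $e^TP_se_i(x)$, which tends to $0$. At rational times $\cX^\rho_t\in D\cup\{\partial\}$ almost surely. By path continuity, $K$ is not hit.
\end{proof}

\subsection{Attracting power laws}
Let $\cU=-|x|^{-\beta}$, and let $g$ and $1/g$ be bounded near $0$. Near the origin
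\begin{equation}\label{exponent}
S\asymp r^{-a},\qquad a=(d-1)(\beta/2-1).
\end{equation}
If $\beta\le2(d-2)/(d-1)$, then $\cR(0)=\infty$ and the origin is inaccessible. Otherwise $t(r)\asymp r/S$. Feller's integral $\int_0t(r)\rho v^{d-2}r^{d-1}dr\asymp\int_0r\rho\,v^{-1}dr$ is then finite, so the origin is accessible. For $2(d-2)/(d-1)<\beta<2$ we have $\cM(0)<\infty$ and $\cR^*(0)=\infty$, and the origin is reflecting. For $\beta\ge2$ we have $\cR^*(0)<\infty$, and it is absorbing.

\section{Trajectories continued through the origin}\label{s:cont}

\begin{proof}[Proof of Theorem \ref{t:cont}]
\emph{Step 1: the continued flow.} Add to $\cN$ the trajectories with $\ell=\liminf_{r\to0}rv(r)$. Flights with an exceptional value of $\ell$ have probability zero after the first reflection, so their continuation does not affect the limit.

Any other trajectory either has a periodic radius, or is an arc of finite length and duration from the origin to the origin. Label such an arc by its state $(x,u)$ at its largest radius. On the set of arcs, $\mu$ is the product of $dt$ and a measure on the labels. Under \eqref{rule} the arc $(x,u)$ is followed by the arc $(-x,u)$. The map $(x,u)\mapsto(-x,u)$ preserves $\mu$ and conjugates the flow to its inverse. So it preserves the measure on labels and the duration of each arc. Hence the continued flow preserves $\mu$. It is still reversed by $J$.

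Read on the clock $\int(\rho+\lambda)\,dt$, this flow is complete, and it defines a unitary group on $L^2((\rho+\lambda)\mu)$. The domain $\cC$ of its generator consists of those $F\in\cH\cap L^2(\lambda\mu)$ that are absolutely continuous along almost every continued trajectory. We have
\begin{equation}\label{skew}
\int(FAG+GAF)=0,\qquad F,G\in\cC .
\end{equation}
Let $\bar\cH_0$ be the closure of $\cC$ in $\cH$, and put
\begin{equation}\label{barF}
\bar\cF_\rho=\cW_\rho\cap\bar\cH_0 .
\end{equation}
The space $\cC$ is stable under $J$ and under normal contractions, and it contains the compactly supported elements of $\cH$. So $(\cE,\bar\cF_\rho)$ is a Dirichlet form, and $\cF_\rho\subset\bar\cF_\rho$.

\emph{Step 2: convergence.} For $\varphi\ge0$, replace $K^{V_j}(\rho\varphi)$ by
\[
F^j(z)=\E_z\int_0^\zeta e^{-\int_0^t(\alpha\rho+\lambda/j)(X_s)ds}(\rho\varphi)(Z_t)\,dt ,
\]
where $Z$ and $\zeta$ now refer to the continued process. On the clock of Step 1 the reflection rate is bounded, and the discount rate is bounded above and below. So $F^j\in\cC$ and $(\alpha\rho+\lambda/j-L_\eps)F^j=\rho\varphi$. By \eqref{skew}, the inequality \eqref{energy} holds with the extra term $j^{-1}\int\lambda(F^j)^2$ on the left.

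Hence the functions $F^j$ are bounded in $\cH$, uniformly in $j$ and $\eps\le1$. Their increasing limits $F_\eps=R^\eps_\alpha\varphi$ are therefore bounded in $\bar\cH_0$. Also $j^{-1}\int\lambda F^jG\to0$ for $G\in\cC$. So \eqref{skew} gives \eqref{weak} for even $G\in\cC$, and then by continuity for $G\in\bar\cF_\rho$. These are the only facts about the boundary used in the proof of Proposition \ref{p:L2}, which thus holds with $\bar\cF_\rho$ in place of $\cF_\rho$.

The duality $(R^\eps_\alpha)^*=JR^\eps_\alpha J$ follows from \eqref{skew} by letting $j\to\infty$. From almost every starting point, the path still ends at the origin if $\zeta_\rho<\infty$. Apart from these facts, Section \ref{s:conv} uses only the local statements \eqref{FK} and Lemmas \ref{l:cacc}--\ref{l:point}. So both convergence theorems hold.

\emph{Step 3: the two possible domains.} Since $\cR^*(h_+)=\infty$, Theorem \ref{t:radial} gives $\cF_\rho=\cW_\rho$ unless both $\cR^*(0)$ and $\cM(0)$ are finite. In that case $1\in\cW_\rho$, and $S$ is bounded below near $0$. For $f\in\cW_\rho$, the angular part of the energy then gives
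\[
\int_0r^{-2}\|\nabla_\omega f(r\,\cdot)\|^2_{L^2(\sigma)}\,dr<\infty .
\]
By the Poincar\'e inequality on the sphere, the trace of $f$ is constant. Hence $\cW_\rho=\cF_\rho+\R1$. So $\bar\cF_\rho=\cW_\rho$ if $1\in\bar\cH_0$, and $\bar\cF_\rho=\cF_\rho$ otherwise. When $\rho=\lambda$, the condition $\cM(0)<\infty$ gives $1\in\cC$. Thus $\bar\cF_\lambda=\cW_\lambda$ in all cases.

\emph{Step 4: power laws.} Let $\rho=1$, and let $a$ be as in \eqref{exponent}. Then $a\le1$ if and only if $\beta\le2d/(d-1)$.

Suppose $a\le1$. Then $\nu(D)<\infty$. The function $\chi_i=\one_{\{y<i\}}$ is invariant under the continued flow, and it lies in $L^2(\lambda\mu)$ by \eqref{caps}. So $\chi_i\in\cC$. Moreover $\chi_i^\perp=0$ where $S<i$, and \eqref{caps} gives
\[
\|\chi_i\|_\cH^2\le\nu(D)+Ci\,\big|\{r:S(r)\ge i\}\big|\le C .
\]
Since $\chi_i\to1$, we conclude that $1\in\bar\cH_0$.

Suppose $a>1$. Let $\xi=\chi(|x|)\,x/|x|^d$, where $\chi$ is smooth, equals $1$ near $0$ and vanishes near $h_+$. Put $\Psi=v^{1-d}u\cdot\xi$. Then $|\Psi|\le C/S$ and $|A\Psi|\le Cv/(rS)$. So $\Psi$ tends to $0$ at the origin, and
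\[
\int\Big((1+\lambda)\Psi^2+\frac{(A\Psi)^2}\lambda\Big)\le C\int_0^{h_+}r^{a-2}\,dr<\infty .
\]
Thus $\Psi\in\cC$. The function $\dv\xi$ has compact support in $D$, so the functional
\[
G\mapsto\int\big(\Psi AG+G^\perp A\Psi\big)+\frac1d\int_D\Pi G\,\dv\xi\,dx
\]
is continuous on $\cH$. By \eqref{div} and \eqref{skew} it vanishes on $\cC$. Its value at $G=1$ is $d^{-1}\int_D\dv\xi\,dx\ne0$. Hence $1\notin\bar\cH_0$, and $\bar\cF_1=\cF_1$.
\end{proof}

\begin{thebibliography}{BBGS15}

\bibitem[BBGS15]{BBGS} C. Bardos, E. Bernard, F. Golse and R. Sentis, \emph{The diffusion approximation for the linear Boltzmann equation with vanishing scattering coefficient}, Commun. Math. Sci. \textbf{13} (2015), 641--671.

\bibitem[BD96]{BD96} N. Ben Abdallah and P. Degond, \emph{On a hierarchy of macroscopic models for semiconductors}, J. Math. Phys. \textbf{37} (1996), 3306--3333.

\bibitem[BLP79]{BLP79} A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 53--157.

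\bibitem[BR13]{BR} K. Burdzy and D. Rizzolo, \emph{A random flight process associated to a Lorentz gas with variable density in a gravitational field}, arXiv:1310.7312.

\bibitem[CF12]{CF12} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov processes, time change, and boundary theory}, Princeton University Press, 2012.

\bibitem[Cos91]{C91} C. Costantini, \emph{Diffusion approximation for a class of transport processes with physical reflection boundary conditions}, Ann. Probab. \textbf{19} (1991), 1071--1101.

\bibitem[DG57]{DG57} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem[EK86]{EK86} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem[ES13]{ES} H. Egger and M. Schlottbom, \emph{Diffusion asymptotics for linear transport with low regularity}, arXiv:1309.6880.

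\bibitem[HRW16]{HRW} A. Hening, D. Rizzolo and E. S. Wayman, \emph{The free path in a high velocity random flight process associated to a Lorentz gas in an external field}, Trans. Amer. Math. Soc. Ser. B \textbf{3} (2016), 27--62. Numbering refers to arXiv:1503.02343.

\bibitem[Lyo83]{L83} T. Lyons, \emph{A simple criterion for transience of a reversible Markov chain}, Ann. Probab. \textbf{11} (1983), 393--402.

\bibitem[Mos64]{M64} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem[MR92]{MR92} Z.-M. Ma and M. R\"ockner, \emph{Introduction to the theory of (non-symmetric) Dirichlet forms}, Springer, 1992.

\bibitem[NW59]{NW59} C. St. J. A. Nash-Williams, \emph{Random walk and electric currents in networks}, Proc. Cambridge Philos. Soc. \textbf{55} (1959), 181--194.

\bibitem[RT99]{RT99} K. Ravishankar and L. Triolo, \emph{Diffusive limit of the Lorentz model with a uniform field starting from the Markov approximation}, Markov Process. Related Fields \textbf{5} (1999), 385--421.

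\bibitem[SC92]{SC92} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. \textbf{36} (1992), 417--450.

\bibitem[Spo78]{S78} H. Spohn, \emph{The Lorentz process converges to a random flight process}, Comm. Math. Phys. \textbf{60} (1978), 277--290.

\bibitem[Vla61]{V61} V. S. Vladimirov, \emph{Mathematical problems in the one-velocity theory of particle transport}, Trudy Mat. Inst. Steklov. \textbf{61} (1961).

\end{thebibliography}
\end{document}
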